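\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\ch}{\mathfrak c}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\hs}{h^{\mathrm s}}

\begin{document}
\title[Rigidity of double Hurwitz numbers]{Strong piecewise polynomiality and wall-crossing determine the double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double simple Hurwitz numbers are characterised by two of their structural properties: strong piecewise polynomiality in the sense of Goulden--Jackson--Vakil, and the wall-crossing formula of Cavalieri--Johnson--Markwig. Any normalised system of real numbers with both properties agrees with them in all genera, up to a universal factor for each part of the two partitions. Along the way, we determine all normalised piecewise polynomial solutions of the wall-crossing formula. We also show that a Hurwitz problem which is polynomial on closed chambers must be hypergeometric.
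\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The double simple Hurwitz number $H_g(\mu,\nu)$ counts connected genus $g$ covers of $\mathbb P^1$ with labelled ramification profiles $\mu$ and $\nu$ over $0$ and $\infty$, and with $b=2g-2+N$ further simple branch points. Here $N=\ell(\mu)+\ell(\nu)$. Okounkov showed that these numbers form a tau function of the 2D Toda hierarchy \cite{Ok}. Their dependence on the parts of $\mu$ and $\nu$ is described by two theorems.

\subsubsection*{Strong piecewise polynomiality}
Goulden, Jackson, and Vakil \cite{GJV} proved that $H_g$ is piecewise polynomial of degree $4g-3+N$. They conjectured that only the degrees
\begin{equation}\label{degrees}
2g-3+N,\quad 2g-1+N,\quad\dots,\quad 4g-3+N
\end{equation}
occur, as an intersection formula of ELSV type would predict. The conjecture was proved by Johnson \cite{Joh}.

\subsubsection*{Wall-crossing formulae}
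The difference of the polynomials in adjacent chambers can be expressed through smaller Hurwitz numbers. This is due to Shadrin, Shapiro, and Vainshtein in genus zero \cite{SSV}, and to Cavalieri, Johnson, and Markwig in all genera \cite{CJM}.

\subsubsection*{Other Hurwitz problems}
Analogous results hold for completed cycles \cite{SSZ}. Mixed monotone/simple numbers are piecewise polynomial by \cite{GGN}. Hahn, Kramer, and Lewa\'nski \cite{HKL} treated all mixtures of simple, monotone, and strictly monotone ramification, with a lower degree bound governed by the number of simple branch points, and they proved piecewise polynomiality for hypergeometric tau functions. Further wall-crossing formulae are in \cite{HL,HOW} for mixed and weighted numbers, and in \cite{AKL,HK} for leaky ones.

All these works start from an enumerative problem and derive its structure. To our knowledge, the opposite question has not been considered: how much do the structural theorems say about the numbers?

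\subsection{Results}
We start from an arbitrary system of real numbers $h_g(\mu,\nu)$, normalised so that $h_0=1$ for $N=3$. No relation to covers, to symmetric groups, or to integrable hierarchies is assumed.

Our main result, theorem \ref{rigid}, says that \emph{if $h$ is piecewise polynomial with the degrees \eqref{degrees} and obeys the wall-crossing formula, then it equals $H_g/b!$, up to multiplying the genus series by a universal factor for each part.} These factors are trivial if $h$ is symmetric in $\mu$ and $\nu$ and correct for $\mu=\nu=(d)$. In particular, the cut-and-join equation and Toda integrability follow from the two structural properties. The theorem also gives a test for any proposed geometric formula for double Hurwitz numbers: it suffices to check its degrees, its wall-crossing, and these normalisations. We do not construct such a formula here.

The wall-crossing formula alone is far from rigid. Theorem \ref{class} shows that its solutions are, up to the same kind of factors, the exponentials of local Hamiltonians. Thus there is one free symmetric polynomial for every $(g,N)$. Finally, theorem \ref{toda} is a converse to the last result of \cite{HKL}: a weight on partitions whose Hurwitz numbers are polynomial on closed chambers is a content product.

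The main new ingredient is a positivity statement. At imaginary values of the parts, certain combinations of wall-crossing terms have leading coefficients that are integrals of squares. This turns the lower bound in \eqref{degrees}, a condition at the origin, into high-order vanishing along linear subspaces. The upper bound in \eqref{degrees} is too small to allow such vanishing.

We borrow several tools. Section \ref{sec:Johnson} combines Johnson's algorithm \cite{Joh} with the locality of commutators proved by Buryak and Rossi \cite{BR}. The operator form of the wall-crossing formula, and the idea that two solutions first differ by a local term, are modelled on causal perturbation theory \cite{GLZ,EG}. Lemma \ref{star} is the standard degree bound for star configurations \cite{BH}.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} fixes the axioms. In section \ref{sec:Johnson} we run Johnson's algorithm for an arbitrary local Hamiltonian, and in section \ref{sec:wall} we classify the solutions of the wall-crossing formula. The main theorem is proved in section \ref{sec:strong}. Section \ref{sec:hyp} deals with hypergeometric tau functions.

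\section{Hurwitz systems and the semi-infinite wedge formalism}\label{sec:prelim}
We put $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\varsigma(z)/z$. For a vector $a$, the symbol $|a|$ denotes the sum of its entries. For a set of indices $I$, we write $a^I$ for the subvector and $a_I=|a^I|$. A \emph{profile} is a vector $a\in(\Z\setminus0)^N$ with $|a|=0$, and the pair $(\mu,\nu)$ corresponds to $a=(-\mu,\nu)$. ``Vanishing to order $M$'' always means to order at least $M$.

\subsection{Operators}
We identify the charge zero wedge space with $\R[p_1,p_2,\dots]$, graded by the energy $\deg p_k=k$. For $k>0$ let $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$. For a vector $k$, put $\alpha_k=\prod\alpha_{k_i}$. Normal ordering places the positive modes on the right. The commuting derivations
\[
\partial_kT=\tfrac1k[T,\alpha_{-k}],\qquad k\ne0,
\]
differentiate a normally ordered expression with respect to $\alpha_k$. We abbreviate $\partial_I=\prod_{i\in I}\partial_{a_i}$.

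We use the following standard facts, see \cite{OP,Joh}. Under the boson--fermion correspondence,
\begin{equation}\label{boson}
\E_n(z)=\frac1{\varsigma(z)}\sum_{\ell\ge0}\frac1{\ell!}\sum_{\substack{k\in(\Z\setminus0)^\ell\\|k|=n}}\prod_i\frac{\varsigma(k_iz)}{k_i}\,\no{\alpha_k}.
\end{equation}
For $r\ge1$, let $\F_r$ be the coefficient of $z^r$ in $\E_0(z)-1/\varsigma(z)$. Its eigenvalue on the Schur function $s_\lambda$ is the sum of $((c+\frac12)^r-(c-\frac12)^r)/r!$ over the contents $c$ of $\lambda$. Moreover, $\E_n(0)=\alpha_n$ for $n\neq0$, and
\begin{equation}\label{comm}
[\E_m(z),\E_n(w)]=\varsigma(mw-nz)\,\E_{m+n}(z+w),\qquad
e^{u\F_2}\alpha_{-n}e^{-u\F_2}=\E_{-n}(un).
\end{equation}

\subsection{Hurwitz systems}
\begin{definition}
A \emph{Hurwitz system} consists of real symmetric functions $h_g$ on profiles of length $N$, for all $g\ge0$ and $N\ge2$ with $2g-2+N>0$. We put $h=\sum_g\hbar^{2g-2+N}h_g$ and define the \emph{transfer operator}
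\[
S=\no{\exp\Big(\sum_N\frac1{N!}\sum_ah(a)\,\alpha_a\Big)}.
\]
The system is \emph{normalised} if $h_0=1$ for $N=3$.
\end{definition}

Equivalently, $h(-\mu,\nu)$ is the connected part of $\vev{\alpha_\mu S\alpha_{-\nu}}/\prod\mu_i\prod\nu_j$, with the unstable term $1/d$ removed when $\mu=\nu=(d)$. By \cite{Ok}, the \emph{simple system} $\hs_g=H_g/(2g-2+N)!$ has $S=e^{\hbar\F_2}$. It is normalised.

The \emph{walls} $a_I=0$, for $\emptyset\ne I\subsetneq[N]$, cut the hyperplane $|a|=0$ into open \emph{chambers}. Let $\ch_+$ and $\ch_-$ be chambers with a common facet in the wall $\delta:=a_I=0$, and let $\delta>0$ on $\ch_+$. Looking at a generic point of the facet, we see that
\begin{equation}\label{adj}
a_B\text{ and }a_{I\setminus B}\text{ have opposite signs on }\ch_\pm\quad\text{for }\emptyset\ne B\subsetneq I,
\end{equation}
and likewise for $I^c$. The wall is \emph{interior} if $I$ and $I^c$ have at least two elements each. These are the walls met when $\ell(\mu)$ and $\ell(\nu)$ are fixed.

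\begin{definition}
We consider the following properties of a Hurwitz system.
\begin{enumerate}
\item[(P)] \emph{Piecewise polynomiality.} On the profiles in the closure of any chamber $\ch$, each $h_g$ is given by a polynomial $P_g^\ch$. We put $P^\ch=\sum_g\hbar^{2g-2+N}P^\ch_g$.
\item[(S)] \emph{Strong piecewise polynomiality.} Property (P) holds, and each $P_g^\ch$ only has terms of the degrees \eqref{degrees}.
\item[(W)] \emph{Wall-crossing.} Property (P) holds, and whenever $\ch_\pm$ are adjacent along an interior wall, all profiles $a\in\ch_+$ satisfy
\begin{equation}\label{WC}
P^{\ch_+}(a)-P^{\ch_-}(a)=\vev{(\partial_{I^c}S)\,S^{-1}(\partial_IS)}.
\end{equation}
\end{enumerate}
\end{definition}

In terms of $b=2g-2+N$, the degrees \eqref{degrees} are those between $b-1$ and $2b+1-N$ with the parity of $N-1$.

By \eqref{adj}, only connected terms contribute to $(\partial_IS)|0\rangle$ and to $\langle0|(\partial_{I^c}S)$. The right-hand side of \eqref{WC} is therefore
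\begin{equation}\label{WCexp}
\sum_{|y|=|z|=\delta}\frac{h(a^{I^c},z)\;\vev{\alpha_zS^{-1}\alpha_{-y}}\;h(a^I,-y)}{\ell(y)!\,\ell(z)!},
\end{equation}
where $y$ and $z$ run over vectors of positive integers. For the simple system, $S^{-1}=e^{-\hbar\F_2}$ counts disconnected covers with a sign for each branch point, and \eqref{WC} is the formula of \cite{CJM}.

\subsection{Twists}
A \emph{twist} is a pair $\phi,\psi\in\hbar^2\R[k^2][[\hbar^2]]$ with $\phi(0)+\psi(0)=0$. It is \emph{admissible} if the coefficients of $\hbar^{2j}$ only involve $k^{2j},\dots,k^{4j}$. Let $D_\phi$ be the automorphism $p_k\mapsto e^{\phi(k)}p_k$. Twisting replaces $S$ by $D_\phi SD_\psi$. For $N\ge3$, this multiplies $h(a)$ by
\[
\prod_{a_i<0}e^{\phi(a_i)}\prod_{a_i>0}e^{\psi(a_i)},
\]
and for $N=2$ it multiplies $h(d,-d)+1/d$ by the same factor. Hence twists preserve (P). They preserve (W), because the factors attached to $y$ and $z$ cancel in \eqref{WCexp}. Admissible twists also preserve (S).

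Twisting a normalised system by $\hbar^{2j}(f,f')$ changes it modulo $\hbar^{2j+2}$ only for $N=2$ and $N=3$, where it adds
\begin{equation}\label{twist}
\hbar^{2j}\,\frac{f(d)+f'(d)}d\qquad\text{and}\qquad
\hbar^{2j+1}\Big(\sum_{a_i<0}f(a_i)+\sum_{a_i>0}f'(a_i)\Big).
\end{equation}

\section{Johnson's algorithm for local Hamiltonians}\label{sec:Johnson}
In this section we replace the operators $\E$ in Johnson's algorithm by a much larger class.

\begin{definition}
A \emph{local family} in $r$ variables is a family of operators
\[
X(a)=\sum_{\ell:\ r+\ell\ge2}\frac1{\ell!}\sum_{\substack{k\in(\Z\setminus0)^\ell\\|a|+|k|=0}}x_\ell(a;k)\,\no{\alpha_k},\qquad a\in(\Z\setminus0)^r,
\]
whose \emph{kernels} have the form $x_\ell=\sum_{g\ge0}\hbar^{2g-2+r+\ell}x_{g,\ell}$, with only positive powers of $\hbar$. Here each $x_{g,\ell}$ is a real polynomial on the hyperplane $|a|+|k|=0$, symmetric in $k$. We call $r+\ell$ the \emph{valence} of $x_\ell$. A \emph{local Hamiltonian} is a local family with $r=0$.
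\end{definition}

The operator $X(a)$ raises the energy by $|a|$, and $\partial_kX(a)$ is a local family in $r+1$ variables. For a polynomial $f$ in $\ell\ge1$ variables and $\delta\in\Z$, define
\[
\Sigma f(\delta)=\sum_{\substack{k_i>0\\|k|=\delta}}k_1\cdots k_\ell f(k)-(-1)^\ell\sum_{\substack{k_i<0\\|k|=\delta}}k_1\cdots k_\ell f(k).
\]

\begin{lemma}\label{sum}
The function $\Sigma f$ is a polynomial. For real $s$, it satisfies
\begin{equation}\label{integral}
\Sigma f(\mathrm is)=(-1)^{\ell-1}\,2\mathrm i\sinh(\pi s)\int_{|y|=s}f(\mathrm iy)\prod_{l=1}^\ell\frac{y_l}{2\sinh\pi y_l}\;dy_1\cdots dy_{\ell-1}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $k_1\cdots k_\ell f=\prod k_l^{n_l}$ with $n_l\ge1$. The series $L_n(q)=\sum_{k>0}k^nq^k$ is a rational function whose only pole is $q=1$. Its expansion at infinity is $-\sum_{k<0}k^nq^k$. Hence $\Sigma f(\delta)=-\operatorname{Res}_{q=1}q^{-\delta-1}\prod L_{n_l}(q)\,dq$, which is polynomial in $\delta$. It vanishes at $\delta=0$.

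Let $F$ be a polynomial with $F(0)=0$. The residue theorem for $F(x)e^{-tx}/\sin\pi x$ in the right half-plane gives
\[
\sum_{k>0}F(k)(-e^{-t})^k=-\int_\R\frac{F(\mathrm iy)}{2\mathrm i\sinh\pi y}\,e^{-\mathrm ity}\,dy
\]
for $t>0$. By analytic continuation, the integral represents the corresponding rational function of $e^{-t}$ for all real $t$. We apply this to each series in the identity $\sum_{\delta>0}\Sigma f(\delta)q^\delta=\prod L_{n_l}(q)$. The convolution theorem then gives \eqref{integral}.
\end{proof}

\begin{lemma}[cf.\ \cite{BR}]\label{bracket}
If $X$ and $Y$ are local families, so is $[X(a),Y(a')]$.
\end{lemma}
\begin{proof}
We apply Wick's theorem to both products. The terms without contractions cancel. Consider those with $c\ge1$ contractions and uncontracted modes $k'$ in $X$ and $k''$ in $Y$. Together they contribute $\frac1{c!}\Sigma f(-|a|-|k'|)$, where $f(k)=x(a;k',k)\,y(a';k'',-k)$. This is a polynomial by lemma \ref{sum}. Kernels of genus $g_i$ and valence $N_i$ produce a kernel of genus $g_1+g_2+c-1$ and valence $N_1+N_2-2c$.
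\end{proof}

A \emph{word} is an ordered product $W=X_1(a^{B_1})\cdots X_t(a^{B_t})$ of local families, where the non-empty blocks $B_i$ partition $[N]$. We write $\vev W^\circ$ for the connected correlator of its $t$ factors. Away from the walls, it equals $\vev W$. If every block lies in $I$ or in $I^c$, let $W_I$ and $W_{I^c}$ be the two ordered subproducts. Otherwise we set $W_I=W_{I^c}=0$.

\begin{lemma}\label{words}
On the closure of each chamber $\ch$, the correlator $\vev W^\circ$ equals the scalar kernel $P^\ch_W$ of a local family. For any adjacent chambers, $P_W^{\ch_+}-P_W^{\ch_-}=\vev{W_{I^c}W_I}$ on $\ch_+$.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=1$ being clear. Exchanging two neighbouring factors changes $\vev W^\circ$ by the connected correlator of the shorter word containing their commutator. The expression $\vev{W_{I^c}W_I}$ obeys the same rule. Indeed, this is clear if both blocks lie in $I$ or both lie in $I^c$. Otherwise the expression does not change, and it vanishes for the shorter word. So we may order the factors as we like.

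Choose a block $B$. Put its factor on the far left if $a_B>0$ on $\ch$, and on the far right otherwise. On the closure of $\ch$, this factor acts by a scalar on the covacuum or the vacuum, so $\vev W^\circ=0$. This proves the first statement.

For the second, suppose that some block $B$ differs from $I$ and $I^c$. Then $a_B$ has the same sign on both chambers, say positive, and we put its factor on the left. Both polynomials vanish. So does $\vev{W_{I^c}W_I}$: if $B\subset I^c$, the factor kills the covacuum, and if $B\subset I$, the remaining factors of $W_I$ together lower the energy by \eqref{adj}. The negative case is symmetric. We are left with $W=X_1(a^{I^c})X_2(a^I)$, for which $P_W^{\ch_-}=0$ and the claim is immediate.
\end{proof}

\begin{proposition}\label{forward}
For every local Hamiltonian $H$, the operator $e^H$ is the transfer operator of a Hurwitz system. This system satisfies \textup{(P)}, and it satisfies \eqref{WC} on all walls, interior or not.
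\end{proposition}
\begin{proof}
By lemma \ref{bracket}, the family
\[
J(m)=e^{-H}\partial_me^H=\sum_{n\ge0}\frac{(-\operatorname{ad}H)^n}{(n+1)!}\,\partial_mH
\]
is local. The operators $R_I=e^{-H}\partial_Ie^H$ satisfy
\begin{equation}\label{rec}
R_{I\cup\{i\}}=\partial_{a_i}R_I+J(a_i)R_I.
\end{equation}
Hence $R_I=\sum_\pi W_\pi$, where $\pi$ runs over the set partitions of $I$. The word $W_\pi$ has a factor $\partial_{B\setminus\min B}J(a_{\min B})$ for each block $B$, with the minima increasing from right to left.

Let $h$ be the connected coefficients of $e^H$, so that $\vev{R_I}=\vev{\partial_Ie^H}=\sum_\pi\prod_{B\in\pi}h(a^B)$. Expanding each $\vev{W_\pi}$ in connected correlators shows that $\sum_\pi\vev{W_\pi}^\circ$ satisfies the same relations. Therefore $h(a)=\sum_\pi\vev{W_\pi}^\circ$. Lemma \ref{words} now gives the genus expansion, property (P), and
\begin{equation}\label{RR}
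P^{\ch_+}-P^{\ch_-}=\vev{R_{I^c}R_I}.
\end{equation}
This is \eqref{WC}, since $e^{-H}$ fixes the covacuum.
\end{proof}

\section{Solutions of the wall-crossing formula}\label{sec:wall}
Property (W) only compares polynomials with the same numbers of positive and negative parts. Nevertheless, it forces the polynomials for different sign patterns to fit together, because each wall can be crossed in both directions.

\begin{theorem}\label{class}
A normalised Hurwitz system satisfies \textup{(W)} if and only if
\[
S=D_\phi\,e^H D_\psi
\]
for a twist $(\phi,\psi)$ and a local Hamiltonian $H=\hbar\F_2+O(\hbar^2)$.
\end{theorem}
\begin{proof}
Such systems satisfy (W) by proposition \ref{forward}. Conversely, let $h$ satisfy (W), and suppose that it agrees modulo $\hbar^b$ with a system $h'$ of the stated form. For $b=2$, we may take $h'=\hs$. Let $t_N$ be the coefficient of $\hbar^b$ in $h-h'$ on profiles of length $N$.

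Both outer factors in \eqref{WCexp} are $O(\hbar)$, so $h$ and $h'$ have the same wall-crossing at order $\hbar^b$. Hence $t_N$ is a single polynomial on each orthant.

Next we compare the wall-crossing terms at order $\hbar^{b+1}$. They can only differ in terms where one outer factor has order $b$, the middle factor has order $0$, and the other outer factor has order $1$. The last of these is a three-part genus zero number, so it equals $1$. Take profiles of length $N+1\ge4$, and let $I^c$ consist of one positive and one negative entry. The difference of the two wall-crossing polynomials is
\begin{equation}\label{both}
\delta\,t_N(a^I,-\delta)\quad\text{if }N\ge4,\qquad
\delta\,\big(t_3(a^I,-\delta)+t_3(a^{I^c},\delta)\big)\quad\text{if }N=3.
\end{equation}
This holds on $\ch_+$. Applying (W) with $I$ and $I^c$ exchanged shows that the same polynomial is given by \eqref{both} on $\ch_-$.

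For $N\ge4$, it follows that the polynomial $t_N$ does not change when one entry changes sign. So $t_N$ is one symmetric polynomial on all profiles.

For $N=3$, let $U_i$ be the polynomial on the orthant where only $a_i$ is negative, and $V_i$ the one where only $a_i$ is positive. Write $U_2-V_1=E(a_1,a_3)$. Equation \eqref{both} says that $E(x,-\delta)=E(x',\delta)$ identically in $x,x',\delta$. Thus $E(x,z)=e(z)$ for an even polynomial $e$. By symmetry, $U_j-V_i=e(a_k)$ whenever $\{i,j,k\}=\{1,2,3\}$. Hence $v=U_j+e(a_j)$ is independent of $j$, and
\[
t_3=v-\sum_{a_i<0}e(a_i).
\]
If $t_3\neq0$, then $b$ is odd. By \eqref{twist}, twisting $h'$ by $\frac12\hbar^{b-1}(-e,e)$ makes $t_3$ a symmetric polynomial and changes nothing else up to order $\hbar^b$.

If $t_2\ne0$, then $b$ is even. By \eqref{twist}, a twist of order $\hbar^b$ removes the odd part of the polynomial $t_2(d,-d)$.

Now every $t_N$ is a symmetric polynomial. Adding $\hbar^bt_N$ to the kernels of the Hamiltonian of $h'$ gives agreement modulo $\hbar^{b+1}$. The corrections converge $\hbar$-adically.
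\end{proof}

\section{Strong piecewise polynomiality}\label{sec:strong}
In this section we show that the degrees \eqref{degrees} single out one Hamiltonian.

\begin{theorem}[Rigidity]\label{rigid}
A normalised Hurwitz system satisfies \textup{(S)} and \textup{(W)} if and only if it is an admissible twist of the simple system.
\end{theorem}

\begin{corollary}\label{unique}
Let $h$ be a normalised Hurwitz system satisfying \textup{(S)} and \textup{(W)}. Assume one of the following:
\begin{enumerate}
\item $h(-a)=h(a)$ for all $a$, and $h=\hs$ for $N=2$;
\item formula \eqref{WC} also holds on the walls $a_i=0$.
\end{enumerate}
Then $h_g(-\mu,\nu)=H_g(\mu,\nu)/(2g-2+N)!$ whenever $2g-2+N>0$.
\end{corollary}
\begin{proof}
Suppose that the twist is non-trivial, with leading term $\hbar^{2j}(f,f')$. We use \eqref{twist}. In the first case, $f'=-f$ and $f(x+y)=f(x)+f(y)$, so the even polynomial $f$ vanishes. In the second case, the leading term of $h-\hs$ has no jump across any wall. For $N=2$ this gives $f+f'=0$, and then $N=3$ gives $f=f'$.
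\end{proof}

\subsection{Positivity of the wall-crossing pairing}
For local families $X$ and $Y$, and for $|a|=-|a'|=\delta>0$, we have
\[
\vev{X(a')Y(a)}=\sum_{\ell\ge1}\frac1{\ell!}\,\Sigma\big[x_\ell(a';k)\,y_\ell(a;-k)\big](\delta).
\]
The right-hand side is a series in $\hbar$ whose coefficients are polynomials on $|a|+|a'|=0$. We denote it by $G_{X,Y}(a',a)$.

We say that a local family is \emph{$M$-soft} if all its kernels with $\ell\ge1$ vanish to order $M$ along the subspace $a=0$, at every order in $\hbar$.

\begin{lemma}\label{positive}
If every coefficient of $G_{Z,Z}$ vanishes to order $2M+1$ at the origin, then $Z$ is $M$-soft.
\end{lemma}
\begin{proof}
Let $z_{\ell,n}$ be the coefficient of $\hbar^n$ in $z_\ell$. Let $j$ be the least order of vanishing along $a=0$ among the $z_{\ell,n}$ with $\ell\ge1$, and let $n_0$ be the least $n$ for which it is attained. For real vectors $x$ and $y$ with $|y|=0$, write
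\[
z_{\ell,n}\Big(\mathrm i\epsilon x;\,-\mathrm iy-\mathrm i\epsilon\tfrac{|x|}\ell(1,\dots,1)\Big)=\epsilon^j\zeta_{\ell,n}(x,y)+O(\epsilon^{j+1}).
\]
Then $\zeta_{\ell,n}=0$ for $n<n_0$.

The kernels are real, so $z_{\ell,n}(-a;k)$ and $z_{\ell,n}(a;-k)$ are complex conjugate for imaginary $a$ and $k$. By \eqref{integral}, the coefficient of $\hbar^{2n_0}\epsilon^{2j+1}$ in $G_{Z,Z}(-\mathrm i\epsilon x,\mathrm i\epsilon x)$ is
\[
2\pi\mathrm i\,|x|\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell!}\int_{|y|=0}\zeta_{\ell,n_0}\,\overline{\zeta_{\ell,n_0}}\;\prod_l\frac{y_l}{2\sinh\pi y_l}\,dy_1\cdots dy_{\ell-1}.
\]
Because $n_0=2g-2+r+\ell$, all $\ell$ that contribute have the same parity. Hence there is no cancellation, and the expression is non-zero for generic $x$. It follows that $j\ge M$.
\end{proof}

\subsection{Two lemmata on polynomials}
\begin{lemma}[cf.\ \cite{BH}]\label{star}
Let $N\ge4$, and let $v\ne0$ be a polynomial on $\{|a|=0\}\subset\R^N$ that vanishes to order $j$ along each subspace $a_p=a_q=0$ with $p\neq q$. Then $\deg v\ge Nj/2$.
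\end{lemma}
\begin{proof}
This is trivial for $j\le0$. Otherwise, suppose that $\deg v<Nj/2$. The restriction of $v$ to $a_p=0$ is divisible by $\prod_{q\ne p}a_q^j$, whose degree exceeds $\deg v$. So the restriction is zero, and $v$ is divisible by $a_1\cdots a_N$. The quotient vanishes to order $j-2$ along the same subspaces, and induction gives a contradiction.
\end{proof}

From now on, $a=(a_1,a_2,a_3)$, $\delta=|a|$, and $s=a_1+a_3$. For a polynomial $\tau(m,n)$, define
\[
L_w\tau=(\delta-wa_2)\,\tau(a_3,a_1)+s\,\tau(a_2,s)-a_1\tau(a_2+a_3,a_1)-a_3\tau(a_3,a_1+a_2).
\]

\begin{lemma}\label{functional}
Let $w\ge2$ be an integer, and let $\tau$ be homogeneous of degree $j$.
\begin{enumerate}
\item If $\tau\ne0$ and $L_w\tau=0$, then $(j,w)$ is $(1,2)$ or $(2,3)$.
\item If $j$ is odd and $L_w\tau=a_3a_2^{j-1}(ws-\delta)$, then $(j,w)=(3,4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $a_2=0$ we have $L_w\tau=s\,\tau(0,s)$. This differs from $(w-1)a_3s$, so $j\ne1$ in (2). In both cases, therefore, $\tau\ne0$ and $L_w\tau$ is divisible by $a_2^2$. In particular, $\tau(0,n)=0$.

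Put $(m,n)=(a_3,a_1)$ and $r=n-m$. The vanishing of the term linear in $a_2$ shows that
\[
(w-1+n\partial_m+m\partial_n)\tau=(w-1+s\partial_s-r\partial_r)\tau
\]
is a multiple of $s^j$. Together with $\tau(0,n)=0$, this forces
\[
\tau=\lambda\,(s^j-s^{j-p}r^p),\qquad 2p=w-1+j,\quad 1\le p\le j,\quad\lambda\ne0.
\]
Now set $a_3=-a_1$. The last two terms of $L_w\tau$ give $\lambda a_1a_2^{j-p}\big((2a_1-a_2)^p-(2a_1+a_2)^p\big)$, and the second term vanishes. The first term vanishes unless $p=j$, in which case it equals $\lambda p\,a_2(2a_1)^p$. Hence
\[
L_w\tau\big|_{a_3=-a_1}=-2\lambda\,a_1a_2^{j-p}\sum_l\binom pl(2a_1)^{p-l}a_2^l,
\]
where $l$ runs over the odd numbers from $1$ to $p$, and $l=1$ is omitted if $p=j$.

In (1) the sum must be empty, so $p=j\le2$. In (2) the expression must equal $a_1a_2^j$, so only $l=p$ occurs. Since $p\ge2$ in this case, we get $p=j=3$. Finally, $p=j$ means $w=j+1$.
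\end{proof}

\subsection{Proof of theorem \ref{rigid}}
The simple system satisfies (W) by proposition \ref{forward}, and its chamber polynomials have the degrees \eqref{degrees} by \cite{Joh}. So its admissible twists satisfy (S) and (W).

Conversely, let $h$ be a normalised system satisfying (S) and (W). Write $S=D_\phi e^HD_\psi$ as in theorem \ref{class}. Suppose that
\[
H=\hbar\F_2+\hbar^bV+\hbar^{b+1}V'+\cdots,\qquad V\ne0,\quad b\ge2.
\]
We will derive a contradiction.

\subsubsection*{Step 1: removing the twist at low order}
Let $\hbar^{2j}(f,f')$ be the leading term of the twist, and suppose that $2j<b$. By \eqref{twist}, the two-part coefficient of $\hbar^{2j}$ in $h-\hs$ is $(f+f')(d)/d$. The three-part coefficient of $\hbar^{2j+1}$ jumps by $(f'-f)(a_3)$ across $a_3=0$, since a possible contribution of $V$ has no jump. Property (S) for $h$ and $\hs$ shows that $\hbar^{2j}(f,f')$ is admissible, so we may twist it away. The same argument at all orders will finish the proof once we know that $H=\hbar\F_2$.

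We may thus assume that $\phi,\psi=O(\hbar^b)$. For $N\ge3$, the kernel $v_N$ of $V$ is then the coefficient of $\hbar^b$ in $h-\hs$. So each of its non-zero homogeneous components has a degree $D$ with
\begin{equation}\label{D}
b-1\le D\le2b+1-N,\qquad D\equiv N-1\pmod2.
\end{equation}
Moreover, $v_2=0$: it is even in $d$, whereas the two-part polynomials and the contribution \eqref{twist} are odd. Let $N\ge3$ be the largest valence in $V$. Recall that $N\le b+2$ and $N\equiv b\pmod 2$.

\subsubsection*{Step 2: a soft operator}
With $J$ as in the proof of proposition \ref{forward}, consider the local families
\[
A(n,m)=\partial_nJ(m),\qquad B(a)=\partial_{a_2}A(a_1,a_3),\qquad C(a)=B(a)+[J(a_2),A(a_1,a_3)].
\]
We attach to them the sign patterns $(+,-)$, $(+,+,-)$, and $(+,-,-)$. Writing $J_i=J(a_i)$, we get from \eqref{rec}
\begin{align*}
R_{\{1,3\}}&=A(a_1,a_3)+J_1J_3,\\
R_{\{1,2,3\}}&=B(a)+J_2A(a_1,a_3)+A(a_2,a_1)J_3+J_1A(a_2,a_3)+(J_2J_1)J_3.
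\end{align*}
Suppose that $a^I$ has one of the three sign patterns, in a chamber adjacent to $a_I=0$. By \eqref{adj}, the operator $R_I$ equals $A$, $B$, or $C$ respectively, plus products in which an operator raising the energy stands to the left of one lowering it. Such products kill both the vacuum and the covacuum.

Let $\tilde A,\tilde B,\tilde C$ be obtained from $A,B,C$ by multiplying with $e^\psi$ for each variable marked $+$, and with $e^\phi$ for each variable marked $-$. Any two of the sign patterns occur for $I$ and $I^c$ along an interior wall. By \eqref{RR}, the pairing $G$ of any two of these three families is therefore a difference $P^{\ch_+}-P^{\ch_-}$ for $h$. By (S), its coefficient of $\hbar^n$ vanishes to order $n-1$ at the origin.

Now put
\begin{gather*}
\gamma(x;y,y')=\hbar x\,\frac{\cS(\hbar xy)\,\cS(\hbar xy')}{\cS(\hbar x(y+y'))},\\
Z=\tilde B+\gamma(a_3;a_1,a_2)\tilde A(a_1+a_2,a_3),\qquad
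Z'=\tilde C-\gamma(a_1;a_2,a_3)\tilde A(a_1,a_2+a_3).
\end{gather*}
The substitutions are made in the kernels. As $\gamma$ is odd in $\hbar$, both $Z$ and $Z'$ are local families. The coefficient of $\hbar^n$ in $\gamma$ vanishes to order $n$. So the coefficients of $\hbar^n$ in $G_{Z,Z}$ and $G_{Z',Z'}$ still vanish to order $n-1$.

In the rest of the proof we ignore scalar kernels. For the simple system, \eqref{comm} gives
\[
J^{\mathrm s}(m)=\tfrac1m\big(\alpha_{-m}-\E_{-m}(-\hbar m)\big),\qquad A(n,m)=\hbar\,\cS(\hbar mn)\,\E_{-m-n}(-\hbar m).
\]
In this case $a_2B$ and $a_2C$ are the commutators of $A(a_1,a_3)$ with $\E_{-a_2}(0)$ and $\E_{-a_2}(-\hbar a_2)$. Another use of \eqref{comm} shows that $Z=Z'=0$.

For our system, it follows that $Z,Z'=O(\hbar^b)$, and that their coefficient of $\hbar^b$ is $\partial_{a_1}\partial_{a_2}\partial_{a_3}V$. If $N=3$, this is a scalar. So $Z,Z'=O(\hbar^{M+1})$, where
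\[
M=b-1\quad\text{if }N\ge4,\qquad M=b\quad\text{if }N=3.
\]
The two pairings are then $O(\hbar^{2M+2})$, so all their coefficients vanish to order $2M+1$. By lemma \ref{positive}, both $Z$ and $Z'$ are $M$-soft. Eliminating $B$ between them, we conclude that
\begin{equation}\label{Xi}
\Xi=[J(a_2),A(a_1,a_3)]-u'\gamma(a_1;a_2,a_3)A(a_1,a_2+a_3)-u\,\gamma(a_3;a_1,a_2)A(a_1+a_2,a_3)
\end{equation}
is $M$-soft. Here $u=e^{\psi(a_1+a_2)-\psi(a_1)-\psi(a_2)}$ and $u'=e^{\phi(a_2+a_3)-\phi(a_2)-\phi(a_3)}$. For the simple system, $\Xi=0$.

\subsubsection*{Step 3: linearisation}
By \eqref{boson}, the genus zero kernels of $J^{\mathrm s}(m)$ of valence $3$ and $4$ are $\hbar$ and $-\hbar^2m$. Let $y(m;n,k)$, with $k=(k_1,\dots,k_\ell)$ and $\ell\ge2$, be a kernel of $J-J^{\mathrm s}$ at some order in $\hbar$. At the next order, its contribution of highest valence to $\Xi$ involves at most one contraction, and equals
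\begin{equation}\label{lin}
\mathcal Ly=-T_{a_2}y(a_3;a_1,\cdot)+s\,y(a_2;s,k)-a_1y(a_2+a_3;a_1,k)-a_3y(a_3;a_1+a_2,k).
\end{equation}
Here $|k|=-\delta$ and
\[
T_xf(k)=\sum_{l=1}^\ell(x+k_l)\,f(k_1,\dots,k_l+x,\dots,k_\ell).
\]

We extend each kernel from its hyperplane so that it is invariant under simultaneous translation of the $k_l$. If $f$ is homogeneous of degree $d$, then Euler's identity gives
\begin{equation}\label{euler}
T_xf=(wx-\delta)f+O(x^2),\qquad w=\ell+d.
\end{equation}
The map $\mathcal L$ raises the total degree by one, so we can treat the homogeneous components of $y$ separately. Let $y\ne0$ be homogeneous. Let $\tau(m,n)$ be its part of lowest degree $j$ in $(m,n)$, and let $d$ be the degree of this part in $k$. By \eqref{euler},
\begin{equation}\label{lead}
\mathcal Ly=L_w\tau+\text{terms of order at least $j+2$ in }a.
\end{equation}
We apply lemma \ref{functional} to $\tau$ at a generic value of $k$. Note that $d$ is even if $\ell=2$, by the symmetry in $k_1$ and $k_2$.

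\subsubsection*{Step 4: the case $N\ge4$}
We have $J-J^{\mathrm s}=\hbar^b\partial_mV+O(\hbar^{b+1})$. The twist and the terms quadratic in $J-J^{\mathrm s}$ only affect \eqref{Xi} from order $\hbar^{b+2}$ on. So the kernel of $\Xi$ at order $\hbar^{b+1}$ with $\ell=N-2$ is $\mathcal Lv_N$.

Let $v\neq0$ be a homogeneous component of $v_N$, of degree $D=j+d$. The exceptions in lemma \ref{functional}(1) cannot occur. The first requires $D=1$, but a symmetric linear form vanishes on the hyperplane. The second requires $N=5$ and $D=j=2$, but a symmetric quadratic form is a multiple of the sum of squares, which has $j=0$. Hence $L_w\tau\ne0$. Since $\Xi$ is $(b-1)$-soft, \eqref{lead} gives $j\ge b-2$.

By symmetry, $v$ vanishes to order $j$ wherever two coordinates are zero. If $N\ge5$, lemma \ref{star} and \eqref{D} give $N(b-2)/2\le2b+1-N$, that is, $(N-4)b\le2$. This contradicts $b\ge N-2\ge3$.

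If $N=4$, then $D$ is odd and $d$ is even, so $j$ is odd. As $b$ is even, $j\ge b-1$. Lemma \ref{star} gives $D\ge2b-2$, whereas \eqref{D} requires $D\le2b-3$.

\subsubsection*{Step 5: the case $N=3$}
Now $b\ge3$ is odd, so $\phi,\psi=O(\hbar^{b+1})$. The twist and the quadratic terms only affect $\Xi$ from order $\hbar^{b+3}$ on, and $\Xi$ is $b$-soft.

We first show that $V'$ has valence at most $4$. Otherwise its largest valence is some $N'\ge6$. At order $\hbar^{b+1}$, the contributions of $V$ to $h$ and to $J$ have valence at most $4$. So the top kernel $v'$ of $V'$ is a coefficient of $h-\hs$, and it satisfies \eqref{D} with $(b+1,N')$ in place of $(b,N)$. At order $\hbar^{b+2}$, the contributions of $V$ to $\Xi$ have valence at most $5$, so the kernel of valence $N'+1$ is $\mathcal Lv'$. The argument of step 4 now applies with $b+1$ in place of $b$, and gives a contradiction.

Let $v\neq0$ be a homogeneous component of $v_3$, of degree $D$. Let $y$ be the component of degree $D+1$ of the kernel of valence $4$ of $J-J^{\mathrm s}$ at order $\hbar^{b+1}$. At order $\hbar^{b+2}$, the kernel of $\Xi$ of valence $5$ has the following component of degree $D+2$:
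\begin{equation}\label{three}
\mathcal Ly-a_3\,T_sv(a_2,\cdot)-a_2s\,v(a_1,a_3,-s).
\end{equation}
The last two terms come from contracting $v$ with the kernel $-\hbar^2m$ of $J^{\mathrm s}$. The expression \eqref{three} vanishes to order $b$ in $a$. Its last term has order $D+2>b$ and can be dropped.

Let $m^i\sigma(k)$ be the lowest term of $v(m,k_1,k_2)$ in $m$. Both $D$ and $\deg\sigma=D-i$ are even, so $i$ is even. By symmetry, $v$ is divisible by the $i$-th power of each of its three arguments, so $3i\le D\le2b-2$. Hence $i<b-1$, and parity gives $i+2<b$. So all terms of order at most $i+2$ in \eqref{three} must cancel. By \eqref{euler}, the second term starts in order $i+2$, with
\[
-a_3a_2^i(ws-\delta)\,\sigma,\qquad w=2+D-i.
\]

Suppose that $y$ has order $j\le i$ in $(m,n)$. Then its lowest part solves the equation in lemma \ref{functional}(1). As $\ell=2$ and $d$ is even, this forces $j=1$ and $d=0$, which contradicts $\deg y=D+1\ge3$.

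So $y$ vanishes to order $i+1$, and its part $\tau$ of degree $i+1$ in $(m,n)$ satisfies $L_w\tau=a_3a_2^i(ws-\delta)\sigma$. Lemma \ref{functional}(2) gives $i=2$ and $D=4$. This contradicts $3i\le D$.

Hence $H=\hbar\F_2$, and the twist is admissible by step 1. \qed

\section{Hypergeometric tau functions}\label{sec:hyp}
A Hurwitz system is \emph{diagonal} if the Schur functions are eigenvectors of $S$. By the Frobenius formula, this is the case whenever it counts covers weighted by their ramification profiles over $\mathbb C^*$. It is \emph{hypergeometric} if $S=\exp(\sum_rc_r(\hbar)\F_r)$, where $c_r$ only involves positive powers $\hbar^{r-1+2g}$ with $g\ge0$. The eigenvalues $w_\lambda$ are then content products, and $\sum_\lambda w_\lambda s_\lambda(p)s_\lambda(q)$ is a 2D Toda tau function \cite{OS}. The mixed numbers of \cite{HKL} are of this type.

\begin{theorem}\label{toda}
For a diagonal Hurwitz system, not necessarily normalised, the following are equivalent: it satisfies \textup{(P)}; it satisfies \textup{(W)}; it is hypergeometric.
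\end{theorem}
\begin{proof}
By \eqref{boson}, the exponent of a hypergeometric system is a local Hamiltonian. So such a system satisfies (W), and hence (P), by proposition \ref{forward}.

Conversely, let a diagonal system satisfy (P) and agree with a hypergeometric one modulo $\hbar^b$. Let $T$ be the coefficient of $\hbar^b$ in the difference of the transfer operators. It is diagonal and kills the vacuum. Its normally ordered coefficients $t_N$ are polynomial on closed chambers, and they vanish unless $N\le b+2$ and $N\equiv b\pmod2$. By induction on $b$, it suffices to show that $T$ is a linear combination of the $\F_r$.

We first show that $T$ is a polynomial in the $\F_r$. It is a differential operator of finite order. Being diagonal, it descends to symmetric polynomials in $x_1,\dots,x_n$. After conjugation by the Vandermonde determinant, it becomes an operator $\sum_\beta c_\beta(x)(x\partial_x)^\beta$ with rational coefficients, which has every alternant $\det(x_i^{l_j})$ as an eigenfunction. Clear denominators and take the $l_j$ far apart. The terms coming from different permutations $\pi$ then have no monomials in common, so each $\sum_\beta c_\beta(x)(\pi l)^\beta$ equals the eigenvalue. Hence the $c_\beta$ are constant. The eigenvalue is therefore a symmetric polynomial in the $\lambda_i-i$, of degree bounded independently of $n$. Such functions are polynomials in the eigenvalues of the $\F_r$, see \cite{KO,OP}.

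Subtract the linear terms, and suppose that the remainder is non-zero. Give $\F_r$ the weight $r+1$, and let $N$ be the largest weight that occurs. By \eqref{boson}, the top kernel of $\F_r$ is the constant $1$, in valence $r+1$. So a monomial $\F_{r_1}\cdots\F_{r_t}$ of weight $N$ contributes to $t_N(a)$ the number of ordered partitions of $[N]$ into blocks $B_i$ of size $r_i+1$ with $a_{B_i}=0$. As $t\ge2$, the function $t_N$ vanishes on all open chambers. By (P), it vanishes everywhere.

Now choose a monomial of weight $N$ in the remainder with the fewest factors. Take a profile whose only zero-sum subsets are the unions of blocks of a partition of that type. No other monomial contributes at this profile, so $t_N\ne0$ there. This contradiction completes the proof.
\end{proof}

\end{document}
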